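\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\GG}{\mathcal{G}}

\title{A short proof of the connectivity criterion for graphs with self-loops and a given degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Double edge swaps do not always connect the loopy graphs (self-loops allowed, multiedges forbidden) with a given degree sequence. Nishimura proved that they fail exactly when the sequence has a realization in one of two explicit classes, $Q_1$ and $Q_2$. We give a short, self-contained proof. The hard direction takes two lemmas. The first shows that two graphs which no swap brings closer together differ by a triangle against three self-loops. The second shows that a graph in which swaps cannot trade a triangle for three self-loops lies in $Q_1$ or $Q_2$. The argument also gives a closed-form test on the degrees, and reproves that adding one triple edge swap always connects the space.
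\end{abstract}

\section{Introduction}

A common null model for an observed network is a uniformly random graph with the same degrees. It is usually sampled by a Markov chain that rewires two edges at a time, and whether this works depends on which graphs are admitted \cite{FLNU}. This paper concerns loopy graphs, in which a vertex may be joined to itself but no edge is repeated.

Such a chain must first of all be able to reach every graph. Double edge swaps achieve this for simple graphs \cite{Taylor}, for multigraphs \cite{Hakimi} and for multigraphs with self-loops \cite{EH}. For loopy graphs they can fail, and Nishimura \cite{Nishimura} determined exactly when. That proof, the only one we know of, maximizes the number of self-loops within a component and classifies the maximizers by their largest loopless clique. Its hard direction takes nineteen lemmas, and uses the connectivity theorem for simple graphs, a decomposition into alternating paths and cycles, and an Erd\H{o}s--Gallai count. Here we prove the same theorem, replacing all of this by two elementary lemmas. No outside result is used.

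The closest model for our proof comes from directed graphs, where swaps must be supplemented by reversals of directed triangles \cite{RJB}. Berger and M\"uller-Hannemann \cite{BM} and LaMar \cite{LaMar} determined when reversals are needed. Lemma~\ref{locked} adapts LaMar's argument, which sorts the vertices by their adjacency to the triangle and halves the work by complementation. Shrinking a symmetric difference by swapping in either of the two graphs is standard \cite{BM,EKM}. In Lemma~\ref{closest} we avoid the usual alternating circuits by comparing two degrees, in the spirit of Havel's exchange argument \cite{Havel}. The splits of Section~\ref{classes} and their degree identity are a loopy version of Tyshkevich's decomposition \cite{Tyshkevich}, whose compatibility with swaps in simple graphs is due to Barrus \cite{Barrus}.

\section{Loopy graphs and their graph of graphs}

Fix a finite vertex set $V$. A \emph{pair} $uv=vu$ consists of two vertices, possibly equal, and $uu$ is a \emph{loop}. A \emph{loopy graph} $G$, or just a graph, is a set of pairs, called its edges. A loop adds two to the degree $k_u$ of its vertex. The words \emph{neighbor} and \emph{clique} refer only to edges between distinct vertices.

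A \emph{double edge swap}, or just a swap,
\[
ab,\ cd\ \leadsto\ ad,\ bc
\]
replaces two distinct edges $ab,cd$ by two distinct non-edges $ad,bc$. The vertices $a,b,c,d$ need not be distinct. Swaps preserve degrees and are reversible. The \emph{complement} of $G$ consists of all pairs not in $G$, loops included. If two graphs differ by a swap, so do their complements.

\begin{definition}[graph of graphs, $\GG$]
For a degree sequence $\{k_u\}$, the vertices of $\GG$ are the loopy graphs with these degrees, and two of them are adjacent when they differ by a swap.
\end{definition}

\begin{definition}[triangle-loop swap, $G^T$]
A \emph{bare triangle} of $G$ is a clique $T$ of three vertices, none of which has a loop. The graph $G^T$ is obtained by replacing the three edges of $T$ by its three loops. Passing from $G$ to $G^T$, or back, is a \emph{triangle-loop swap}. It preserves degrees.
\end{definition}

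The goal is Theorem~\ref{main}: $\GG$ is disconnected exactly when it contains a graph of class $Q_1$ or $Q_2$. Section~\ref{classes} defines these classes and shows that they disconnect $\GG$. Section~\ref{components} proves the converse by examining a closest pair of graphs from two different components.

\section{Graphs that disconnect $\GG$}\label{classes}

\subsection{Cliques and cycles}

A graph consisting of one loop at each vertex admits no swap, since swapping two loops would create the same edge twice. Hence neither does its complement, the loopless clique. On three or more vertices each of these graphs shares its degrees with another graph: the first with a cycle, and the second with the result of a triangle-loop swap. The classes below place these two examples inside larger graphs.

\subsection{The classes $Q_1$ and $Q_2$}

We recall the definitions of \cite{Nishimura}. Let $V^0$ be the set of vertices without a loop, let $V^j$ be the set of vertices at distance $j$ from $V^0$, and let $V^\infty$ be the set of vertices with no path to $V^0$.

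\begin{definition}[$Q_1$ and $Q_2$]\label{defQ}
A graph is in $Q_1$ if $V=V^0\cup V^1$ and there is a set $K^0\subseteq V^0$ of size at least four such that $K^0\cup V^1$ is a clique and no vertex of $V^0\setminus K^0$ has a neighbor in $V^0$.

A graph is in $Q_2$ if the following hold:
\begin{enumerate}
\item some vertex of $V^0$ has a neighbor in $V^0$, and each such vertex has exactly two neighbors in $V^0$ and is adjacent to all of $V^1$;
\item $V^1$ is a clique and is the set of neighbors of each vertex of $V^2$, and $V^3=\emptyset$;
\item if $V^\infty\neq\emptyset$, then its vertices have degree $2$ and $V^1=\emptyset$.
\end{enumerate}
\end{definition}

The two classes have a common form, which is easier to use.

\begin{definition}[split and core]
A \emph{split} of $G$ is a partition $(A,B,C)$ of $V$, with empty parts allowed, such that
\[
ax\in G\quad(a\in A,\ x\in A\cup C),\qquad bx\notin G\quad(b\in B,\ x\in B\cup C).
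\]
These conditions include the loops $aa$ and $bb$. The subgraph induced on $C$ is the \emph{core}.
\end{definition}

\begin{lemma}\label{translate}
A graph is in $Q_1$ if and only if it has a split whose core is a loopless clique on at least four vertices. It is in $Q_2$ if and only if it has a split whose core is $2$-regular and does not consist only of loops.
\end{lemma}

\begin{proof}
For a graph in either class, let $A=V^1$, let $B$ be the set of vertices of $V^0$ with no neighbor in $V^0$, and let $C$ be the rest. This is a split. For $Q_1$ its core is $K^0$. For $Q_2$ its core consists of one or more disjoint cycles in $V^0$ and an isolated loop at each vertex of $V^2\cup V^\infty$.

Conversely, take a split of either kind. Some vertex of $C$ has no loop, so $A\subseteq V^1$. Let $L$ be the set of looped vertices outside $A$. These are isolated loops of the core, so each has neighbor set $A$. Hence $V^0=B\cup(C\setminus L)$ and $V^1=A$, while $L$ is $V^2$ if $A\ne\emptyset$ and is $V^\infty$ otherwise. The conditions of Definition~\ref{defQ} follow.
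\end{proof}

\begin{lemma}\label{closed}
The classes $Q_1$ and $Q_2$ are closed under swaps. If $\GG$ contains a graph of either class, then $\GG$ is disconnected.
\end{lemma}

\begin{proof}
Let $e(\cdot)$ count the edges inside a set, loops included, and let $e(\cdot,\cdot)$ count the edges between two sets. For any graph and any partition $(A,B,C)$,
\begin{equation}\label{count}
\sum_{u\in A}k_u-\sum_{u\in B}k_u=2e(A)+e(A,C)-2e(B)-e(B,C)\le |A|\,(|A|+|C|+1),
\end{equation}
with equality exactly when the partition is a split. So a split of one graph in $\GG$ is a split of all of them. A swap can therefore change only pairs inside $C$ and pairs between $A$ and $B$. The four changed pairs form a closed walk, so they are all of the same kind. Thus each swap either leaves the core alone or is a swap of the core.

Consequently swaps preserve the degrees of the core, and can neither create nor destroy a core that is a loopless clique or consists only of loops. By Lemma~\ref{translate}, both classes are closed. Moreover, from a graph in $Q_1$ we cannot reach the result of a triangle-loop swap in its core, and from a graph in $Q_2$ we cannot reach the result of replacing its core by a loop at each vertex of $C$.
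\end{proof}

\section{Comparing two components of $\GG$}\label{components}

We measure how close two graphs $G,H$ are by the size of their symmetric difference $G\oplus H$.

\subsection{The structure of a closest pair}

\begin{lemma}\label{closest}
Let $G\ne H$ have the same degrees, and suppose that no swap applied to either graph brings it closer to the other. Then, after exchanging $G$ and $H$ if necessary, $G$ has a bare triangle $T$ such that $G^T$ is closer to $H$ than $G$ is.
\end{lemma}

\begin{proof}
Color the edges of $G\setminus H$ red and those of $H\setminus G$ blue. Each vertex $x$ has the same degree $r(x)$ in both colors, and the hypothesis is symmetric in the colors. For any vertices $a,b,c,d$, not necessarily distinct,
\begin{equation}\label{rule}
\text{if $ab$ and $cd$ are red, $bc$ is blue, $ab\ne cd$ and $ad\ne bc$, then $ad$ is red.}
\end{equation}
Indeed, if $ad\notin G$ we could apply $ab,cd\leadsto ad,bc$ to $G$, and if $ad\in H$ we could apply the reverse swap to $H$. Either swap removes at least three pairs from $G\oplus H$ and adds at most one.

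We claim that no vertex meets non-loop edges of both colors. Suppose that $ab$ is red and $bc$ is blue, with $a,b,c$ distinct. Then $ab\neq cd$ and $ad\neq bc$ for every $d$, so by \eqref{rule}
\[
cd\text{ red}\ \Longrightarrow\ ad\text{ red}\qquad\text{for every }d\in V.
\]
Also $ab$ is red while $cb$ is not, so $a$ meets more red edges than $c$ does. If $c$ has a red loop then so does $a$: take $d=c$ and then $d=a$. Hence $r(a)>r(c)$. Exchanging the colors and the roles of $a$ and $c$ gives $r(c)>r(a)$, a contradiction.

Since $G\ne H$, some vertex meets edges of both colors, and they cannot both be its loop. By symmetry, let $uv$ be a red non-loop edge. By the claim, a vertex on a red non-loop edge has exactly one blue edge, its loop. So $r(v)=2$, and $v$ meets a second red non-loop edge $vw$. The loops $uu,vv,ww$ are then all blue, and \eqref{rule} applied to $u,v,v,w$ shows that $uw$ is red. Thus $T=\{u,v,w\}$ is a bare triangle of $G$, and $|G^T\oplus H|=|G\oplus H|-6$.
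\end{proof}

\subsection{The structure around a locked triangle}

\begin{definition}[locked triangle]
A bare triangle $T$ of $G$ is \emph{locked} if $G$ and $G^T$ lie in different components of $\GG$.
\end{definition}

\begin{lemma}\label{locked}
A graph with a locked triangle is in $Q_1\cup Q_2$.
\end{lemma}

\begin{proof}
Let $T=\{u,v,w\}$ be locked in $G$. Among the vertices outside $T$, let $X$ be the set of those adjacent to all of $T$, and $Y$ the set of those adjacent to none of $T$. We make three observations.
\begin{enumerate}
\item \emph{No vertex $x\notin T$ has exactly one neighbor in $T$.} If $u$ were that neighbor, these swaps, in order, would take $G$ to $G^T$:
\[
xu,uv\leadsto xv,uu;\qquad xv,vw\leadsto xw,vv;\qquad xw,wu\leadsto xu,ww.
\]
\item \emph{No two distinct vertices $y,z\in Y$ are adjacent.} Otherwise these swaps would take $G$ to $G^T$:
\[
yz,vu\leadsto yu,zv;\quad yu,uw\leadsto yw,uu;\quad zv,vw\leadsto zw,vv;\quad yw,wz\leadsto yz,ww.
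\]
\item \emph{A looped vertex $y\in Y$ is adjacent to every $x\in X$.} Otherwise the swap $yy,xu\leadsto yu,yx$ applies to both $G$ and $G^T$, so $T$ is still locked after it. But $y$ then has exactly one neighbor in $T$, contrary to observation~1 for the new graph.
\end{enumerate}

Let $G^*$ be the complement of $G^T$. Then $T$ is a bare triangle of $G^*$, and $(G^*)^T$ is the complement of $G$, so $T$ is locked in $G^*$ too. Passing from $G$ to $G^*$ flips exactly the pairs not inside $T$, and so exchanges $X$ and $Y$. The three observations for $G^*$ therefore say the following about $G$. No vertex outside $T$ has exactly two neighbors in $T$, so $V=T\cup X\cup Y$. The set $X$ is a clique. A loopless vertex of $X$ has no neighbor in $Y$.

Let $A$ be the set of looped vertices of $X$, let $B$ be the set of loopless vertices of $Y$, and let
\[
C=T\cup(X\setminus A)\cup(Y\setminus B).
\]
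The statements above show that $(A,B,C)$ is a split. They also show that a vertex of $X\setminus A$ and a vertex of $Y\setminus B$ would be both adjacent and non-adjacent, so one of these two sets is empty. The core is thus either a loopless clique containing $T$, or the triangle $T$ together with isolated loops. By Lemma~\ref{translate}, $G\in Q_1\cup Q_2$.
\end{proof}

The theorem of \cite{Nishimura} now follows.

\begin{theorem}\label{main}
For every degree sequence, $\GG$ is disconnected if and only if it contains a graph in $Q_1\cup Q_2$. Moreover, all graphs of $\GG$ outside $Q_1\cup Q_2$ lie in one component.
\end{theorem}

\begin{proof}
Lemma~\ref{closed} gives the `if' direction. Now take any two distinct components of $\GG$, and choose $G$ in one and $H$ in the other as close as possible. By Lemma~\ref{closest} we may assume that $G$ has a bare triangle $T$ with $G^T$ closer to $H$. By the choice of the pair, $G^T$ is not in the component of $G$. So $T$ is locked, and $G\in Q_1\cup Q_2$ by Lemma~\ref{locked}. By Lemma~\ref{closed}, the whole component of $G$ lies in $Q_1\cup Q_2$. Thus of any two components at least one lies in $Q_1\cup Q_2$, which proves both remaining assertions.
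\end{proof}

\section{Detecting connectivity from the degrees}

In \cite{Nishimura} the disconnected sequences are recognized by an iterative wiring procedure. Equality in \eqref{count} gives a closed form instead.

\begin{theorem}
Let $k_1\ge\dots\ge k_n$ be the degree sequence of a loopy graph. Then $\GG$ is disconnected if and only if some maximal run $k_{p+1}=\dots=k_{p+m}$ of equal degrees, with $p\ge0$ and $m\ge3$, satisfies
\[
k_{p+1}-p\in\{2,\,m-1\}\qquad\text{and}\qquad\sum_{i\le p}k_i-\sum_{i>p+m}k_i=p\,(p+m+1).
\]
\end{theorem}

\begin{proof}
If $\GG$ is disconnected, take the split given by Theorem~\ref{main} and Lemma~\ref{translate}, and put $p=|A|$ and $m=|C|\ge3$. The degrees are at least $p+m+1$ on $A$ and at most $p$ on $B$, while on $C$ they all equal $p+2$ or all equal $p+m-1$. So $C$ is a maximal run, and equality holds in \eqref{count}.

Conversely, let $C$ be such a run, and let $A$ and $B$ be the vertices before and after it. By \eqref{count} this is a split of any graph in $\GG$, and its core is regular of degree $2$ or $m-1$. Replacing the core by an $m$-cycle or a loopless $m$-clique, respectively, gives a graph of $\GG$ in $Q_1\cup Q_2$.
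\end{proof}

With partial sums, the test takes $O(n)$ arithmetic operations on a sorted sequence.

\section{Sampling with triangle-loop swaps}

Let $\GG_\triangle$ be $\GG$ with an edge added for each triangle-loop swap. In \cite{Nishimura} its connectivity is deduced from the classification of components. Here it needs only Lemma~\ref{closest}, which also bounds distances.

\begin{theorem}
$\GG_\triangle$ is connected. Any two of its graphs $G,H$ are joined by a path of length at most $\frac12|G\oplus H|$.
\end{theorem}

\begin{proof}
The two graphs have equally many edges, so $|G\oplus H|$ is even. If it is positive, then by Lemma~\ref{closest} a double edge swap or a triangle-loop swap applied to one of the graphs decreases it. Both kinds of move are reversible, so the claim follows by induction.
\end{proof}

In particular, consider a Markov chain on $\GG_\triangle$ whose transition probabilities are symmetric, and are positive for each valid move and for staying put. It is irreducible and aperiodic, and so converges to the uniform distribution.

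\section{Conclusion}

The connectivity criterion for loopy graphs rests on two local facts. Swaps can bring two graphs closer unless a triangle in one faces three loops in the other. Swaps can also exchange that triangle for the loops, unless it lies in the core of a split and that core is a loopless clique or a triangle with isolated loops. These two exceptional cores account for the classes $Q_1$ and $Q_2$.

\begin{thebibliography}{99}

\bibitem{Barrus}
M.~D. Barrus. On realization graphs of degree sequences. arXiv:1503.06073, 2015.

\bibitem{BM}
A.~Berger and M.~M\"uller-Hannemann. Uniform sampling of undirected and directed graphs with a fixed degree sequence. arXiv:0912.0685, 2009.

\bibitem{EH}
R.~B. Eggleton and D.~A. Holton. The graph of type $(0,\infty,\infty)$ realizations of a graphic sequence. In \emph{Combinatorial Mathematics VI}, pages 41--54. Springer, 1979.

\bibitem{EKM}
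P.~L. Erd\H{o}s, Z.~Kir\'aly and I.~Mikl\'os. On the swap-distances of different realizations of a graphical degree sequence. arXiv:1205.2842, 2012.

\bibitem{FLNU}
B.~K. Fosdick, D.~B. Larremore, J.~Nishimura and J.~Ugander. Configuring random graph models with fixed degree sequences. \emph{SIAM Review}, 60:315--355, 2018.

\bibitem{Hakimi}
S.~L. Hakimi. On realizability of a set of integers as degrees of the vertices of a linear graph II. Uniqueness. \emph{J. Soc. Indust. Appl. Math.}, 11:135--147, 1963.

\bibitem{Havel}
V.~Havel. A remark on the existence of finite graphs. \emph{\v{C}asopis P\v{e}st. Mat.}, 80:477--480, 1955.

\bibitem{LaMar}
M.~D. LaMar. On uniform sampling simple directed graph realizations of degree sequences. arXiv:0912.3834, 2009.

\bibitem{Nishimura}
J.~Nishimura. The connectivity of graphs of graphs with self-loops and a given degree sequence. \emph{Journal of Complex Networks}, 6(6):927--947, 2018. arXiv:1701.04888.

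\bibitem{RJB}
A.~R. Rao, R.~Jana and S.~Bandyopadhyay. A Markov chain Monte Carlo method for generating random $(0,1)$-matrices with given marginals. \emph{Sankhy\=a Ser. A}, 58(2):225--242, 1996.

\bibitem{Taylor}
R.~Taylor. Constrained switchings in graphs. In \emph{Combinatorial Mathematics VIII}, pages 314--336. Springer, 1981.

\bibitem{Tyshkevich}
R.~Tyshkevich. Decomposition of graphical sequences and unigraphs. \emph{Discrete Mathematics}, 220:201--238, 2000.

\end{thebibliography}

\end{document}
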